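\documentclass{article}
\usepackage[a4paper,hscale=.7,vscale=.77]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\sep}[2]{\langle #1,#2\rangle}

\title{Facets of the holographic entropy cone\\ need not have contraction maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contraction maps are the standard tool for proving holographic entropy inequalities, that is, linear inequalities between the minimum terminal cuts of a weighted graph.
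We associate a valid inequality to every triangle-free $3$-coloured graph, and we show that the inequality of $C_5 \times K_3$ defines a facet of the holographic entropy cone but has no contraction map.
Hence the contraction method is incomplete even for facets, for every number $N \geq 31$ of parties.
\end{abstract}

\section{Introduction}

By the Ryu--Takayanagi formula \cite{RT}, the entanglement entropies of a static holographic state are areas of minimal surfaces.
Bao, Nezami, Ooguri, Stoica, Sully and Walter \cite{BNOSSW} showed that the resulting entropy vectors for $N$ parties are exactly the minimum cut functions of weighted graphs with $N+1$ terminals.
These form a rational polyhedral cone $H_N$, the \emph{holographic entropy cone}, and a central problem of the subject is to find its facets.
The list is complete for $N \leq 5$ \cite{BNOSSW,HC}, many facets are known for $N = 6$ \cite{HHJ}, and two infinite families were found in \cite{CSWZ,CLY}.

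The validity of all these inequalities was established by one method, also introduced in \cite{BNOSSW}.
One exhibits a \emph{contraction map}: a $1$-Lipschitz map between two Hamming cubes, with one prescribed value for each terminal (see \S\ref{sec:prelims} for definitions).
It has long been asked whether this method is complete.
The question matters for the classification programme of \cite{BFN-classification}, and the existence of a contraction map is a hypothesis in the structural results of \cite{CFWX,GHHS}.

Bao, Furuya and Naskar \cite{BFN-completeness} argued that every valid inequality with integer coefficients has a contraction map.
This was recently refuted by Grimaldi, Headrick, Hubeny et al.\ \cite{GHH}, who gave counterexamples (including a superbalanced one) and proved that completeness is restored if real-valued maps are allowed.

An inequality that is not a facet may be a fractional combination of inequalities that do have contraction maps.
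A facet has no such decomposition, and the facets are the only inequalities needed to describe $H_N$.
To our knowledge, the following case of the claim in \cite{BFN-completeness} has remained open.

\begin{conjecture}[Completeness for facets]
\label{conj:facets}
Every inequality with integer coefficients that defines a facet of $H_N$ has a contraction map.
\end{conjecture}

We disprove this conjecture by means of a new family of inequalities.
Let $G = (V,E)$ be a triangle-free multigraph on $n \geq 4$ vertices, with a proper colouring $V = V_1 \cup V_2 \cup V_3$.
As terminals we take the edges of $G$ and two further elements $p$ and $q$.
Let $E_v$ be the set of edges incident with $v$, and let $D_c$ be the set of edges with an endpoint in $V_c$.
We consider the inequality
\begin{equation}
\label{eqn:main}
\sum_{v \in V} S(E_v \cup \{q\}) + \sum_{c=1}^3 S(D_c)
\ \geq\
\sum_{v \in V} S(E_v) + \sum_{c=1}^3 S(D_c \cup \{p\}) + S(\{p\}) + (n-4)\,S(\{q\}).
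\end{equation}
If $q$ is deleted, this reduces to the monogamy of mutual information \cite{HHM}.
If $p$ is deleted and $G = C_5$, it reduces to the five-party cyclic inequality of \cite{BNOSSW}.
Our first result is that \eqref{eqn:main} always holds.

\begin{theorem}
\label{thm:valid}
For every triangle-free multigraph on at least $4$ vertices and every proper $3$-colouring of it, the inequality \eqref{eqn:main} has a half-integral contraction map. In particular, it is valid.
\end{theorem}

The map is written down in \S\ref{sec:valid}.
Our second and main result is that the value $\half$ cannot be avoided, even when the inequality is a facet.

\begin{theorem}
\label{thm:counterexample}
Let $G$ be obtained from the direct product $C_5 \times K_3$ by adding any number of parallel edges, and colour $G$ by its projection to $K_3$.
Then \eqref{eqn:main} defines a facet and has no contraction map.
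Consequently, Conjecture~\ref{conj:facets} fails for every $N \geq 31$.
\end{theorem}

There are two things to prove.
In \S\ref{sec:no-contraction}, we show that a contraction map would give an edge colouring of a complete graph that is forbidden by a theorem of Gallai.
In \S\ref{sec:facet}, we use star networks to show that the inequality defines a facet.
Neither part uses a computer.
Some open problems are listed in \S\ref{sec:closing}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Entropy vectors and facets}

Let $T$ be a set of $N+1$ \emph{terminals}.
A \emph{network} is a finite graph with non-negative edge weights whose vertex set contains $T$.
For $I \subseteq T$, let $S(I)$ be the minimum weight of the cut defined by a vertex set $U$ with $U \cap T = I$.
Since $S(I) = S(T \setminus I)$, we regard $S$ as a vector indexed by the $2^N - 1$ \emph{splits} $\{I, T \setminus I\}$ of $T$ into two non-empty \emph{sides}.
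The set of all these vectors is the cone $H_N$.
It is polyhedral and full-dimensional \cite{BNOSSW,AH}.

We identify an inequality with the linear functional $Q$ given by its left-hand side minus its right-hand side.
It is \emph{valid} if $Q \geq 0$ on $H_N$.
A valid $Q \neq 0$ \emph{defines a facet} if every linear functional that vanishes on $\{S \in H_N \mid Q(S) = 0\}$ is a multiple of $Q$.

\subsection{Contraction maps}

Write an inequality with integer coefficients as
\begin{equation}
\label{eqn:general}
\sum_{l=1}^L S(I_l) \geq \sum_{r=1}^R S(J_r),
\end{equation}
repeating terms where necessary.
Each terminal $w$ has \emph{occurrence vectors} $\xi_w \in \{0,1\}^L$ and $\eta_w \in \{0,1\}^R$, which record the sets $I_l$ and $J_r$ that contain $w$.
All distances below are $\ell_1$-distances.

\begin{definition}
A \emph{real contraction map} for \eqref{eqn:general} is a map $f \colon \{0,1\}^L \to [0,1]^R$ such that $f(\xi_w) = \eta_w$ for all $w \in T$, and $\|f(\xi) - f(\xi')\| \leq \|\xi - \xi'\|$ for all $\xi,\xi'$.
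It is \emph{half-integral} if its values lie in $\{0,\half,1\}^R$.
It is a \emph{contraction map} if its values lie in $\{0,1\}^R$.
\end{definition}

It suffices to check the distance condition when $\xi$ and $\xi'$ differ in one coordinate.
Replacing a term by its complement only reflects a coordinate, so we need not single out a purifier.
The following lemma is due to \cite{BNOSSW} for contraction maps; real-valued maps are treated in \cite{GHH}.

\begin{lemma}
\label{lem:sound}
An inequality with a real contraction map is valid.
\end{lemma}
\begin{proof}
Given a network, choose a minimum cut $U_l \supseteq I_l$ for every $l$, and let $\xi(u) \in \{0,1\}^L$ record which $U_l$ contain the vertex $u$.
For $\theta \in (0,1)$, the set $\{u \mid f_r(\xi(u)) > \theta\}$ meets $T$ in $J_r$, so its cut has weight at least $S(J_r)$.
Integrate over $\theta$ and sum over $r$.
Writing $\omega$ for the edge weights, we get
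\[ \sum_r S(J_r) \leq \sum_{uv} \omega(uv)\,\|f(\xi(u)) - f(\xi(v))\| \leq \sum_{uv} \omega(uv)\,\|\xi(u) - \xi(v)\| = \sum_l S(I_l). \qedhere \]
\end{proof}

\subsection{Star networks}

Let $Q$ be a linear functional, let $w \in T$, and let $B \subseteq T \setminus \{w\}$ be non-empty.
We write $Q\sep{w}{B}$ for the sum of the coefficients in $Q$ of all splits that have $w$ on one side and all of $B$ on the other.
We call $Q$ \emph{superbalanced} if $Q\sep{w}{\{w'\}} = 0$ for all distinct $w,w' \in T$.
Stars like those in the next proof were used in \cite{AH} to compute the dimension of $H_N$, and in \cite{CLY} to certify facets.

\begin{lemma}
\label{lem:star}
Let $Q$ be superbalanced, and let $P$ be a linear functional that vanishes on $\{S \in H_N \mid Q(S) = 0\}$.
If $Q\sep{w}{B} = 0$, then $P\sep{w}{B} = 0$.
In particular, $P$ is superbalanced.
\end{lemma}
\begin{proof}
On the network consisting of one unit edge $ww'$, the value of $P$ is $P\sep{w}{\{w'\}}$, and likewise for $Q$.
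This settles the case $|B| = 1$.

For $|B| \geq 2$, join a new vertex to each element of $B$ by an edge of weight $1$, and to $w$ by an edge of weight $|B| - 2$.
If $w \notin I$, then $S(I) = |I \cap B|$, unless $B \subseteq I$, in which case $S(I) = |B| - 2$.
Therefore
\[ P(S) = \sum_{w' \in B} P\sep{w}{\{w'\}} - 2P\sep{w}{B} = -2P\sep{w}{B}. \]
In the same way $Q(S) = -2Q\sep{w}{B}$, and the lemma follows.
\end{proof}

\subsection{Gallai colourings}

A \emph{Gallai colouring} is an edge colouring of a complete graph, with any number of colours, in which no triangle has three different colours.

\begin{theorem}[{Gallai \cite{Gallai}; see also \cite{GS}}]
\label{thm:Gallai}
For every Gallai colouring of a complete graph on at least two vertices, there is a partition of the vertices into at least two non-empty parts with the following properties: the edges between any two given parts all have the same colour, and at most two colours occur in total on edges between different parts.
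\end{theorem}

\section{A half-integral contraction map}
\label{sec:valid}

In this section, we prove Theorem~\ref{thm:valid}.
We say that an edge of $G$ has \emph{type} $c$ if it has no endpoint in $V_c$.
Thus $E \setminus D_c$ is the set of edges of type $c$.

We write a point of the domain as $(x,d)$.
Here the set $x \subseteq V$ corresponds to the terms $S(E_v \cup \{q\})$, and $d \in \{0,1\}^3$ to the terms $S(D_c)$.
We write a point of the target as
\[ (y,z,s,t) \in [0,1]^V \times [0,1]^3 \times [0,1] \times [0,1]^{n-4}, \]
following the order of the terms on the right of \eqref{eqn:main}.
We regard $y$ as a formal sum of vertices, and we abbreviate $(y,z,0,0)$ to $(y;z)$.
Let $e_c$ be the $c$-th unit vector of $\R^3$, and let $|d|$ be the number of ones in $d$.
The required values of $f$ are
\begin{equation}
\label{eqn:boundary}
\begin{aligned}
(\{u,v\},\,111 - e_c) &\mapsto (u+v;\,111 - e_c) &&\text{for an edge $uv$ of type $c$},\\
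(\varnothing,000) &\mapsto (0,111,1,0) &&\text{for $p$},\\
(V,000) &\mapsto (0,000,0,1\cdots1) &&\text{for $q$}.
\end{aligned}
\end{equation}

We need two auxiliary maps.
Let $\phi(d) := d$ if $|d| \geq 2$, and $\phi(d) := 111$ otherwise.
Let $\psi \colon \{0,1\}^2 \to \{0,1\}^2$ send $00$ to $11$ and fix the other three points.
Both maps are $1$-Lipschitz, and $\phi(1,d_2,d_3) = (1,\psi(d_2,d_3))$.

\begin{definition}
\label{def:f}
We define $f(x,d)$ according to the size of $x$.
Each rule is stated for one numbering of the colour classes, and is extended to the other numberings by permuting the indices $1,2,3$.
\begin{enumerate}[label=(F\arabic*),start=0,leftmargin=3.2em]
\item\label{F0} $f(\varnothing,000) := (0,111,1,0)$, and $f(\varnothing,d) := (0;\phi(d))$ for $d \neq 000$.

\item\label{F1} If $x = \{v\}$ with $v \in V_1$, then $f(x,d) := (d_1v;\,1,\psi(d_2,d_3))$.

\item\label{F2} If $x = \{u,v\}$ with $u \in V_1$ and $v \in V_2$ adjacent, then $f(x,d) := (d_1u + d_2v;\,1,1,d_3)$.

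\item\label{F3} If $x$ is a non-adjacent pair, then $f(x,d) := (0;\phi(d))$, with the following exceptions.
If $x \subseteq V_1$, then $f(x,000) := (0;1,\half,\half)$.
If $x$ meets both $V_1$ and $V_2$, then $f(x,000) := (0;\half,\half,1)$ and $f(x,001) := (0;0,0,1)$.

\item\label{F4} If $x = \{u,v,w\}$, where $v \in V_1$ is adjacent to $u \in V_2$ and to $w \in V_3$, then $f(x,d) := (d_1v;\,1,d_2,d_3)$.

\item\label{F5} Let $x$ be any other triple.
Since $G$ is triangle-free, the edges inside $x$ have a common type, say $3$, and a common endpoint $v \in x$.
(If there is a choice, for instance because $x$ contains no edge, fix one for this $x$.)
Then
\[ f(x,d) := (d_1d_2\,v;\ h,h,d_3), \qquad\text{where } h := \begin{cases} \half & \text{if } d_1 = d_2 = 0,\\ 1 & \text{otherwise}. \end{cases} \]

\item\label{F6} If $|x| = 4 + j$ with $j \geq 0$, then $f(x,d) := (0,z,0,t)$.
Here $z$ is obtained from $d$ by changing its first $\min(j,|d|)$ ones to zeros, and $t$ consists of $\max(j - |d|,0)$ ones followed by zeros.
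\end{enumerate}
\end{definition}

The conditions \eqref{eqn:boundary} hold by \ref{F2}, \ref{F0} and \ref{F6}.
The next two lemmas establish the distance condition.

\begin{lemma}
\label{lem:flip-d}
Changing one coordinate of $d$ moves $f(x,d)$ by at most $1$.
\end{lemma}
\begin{proof}
For \ref{F0} and \ref{F1}, this holds because $\phi$ and $\psi$ are $1$-Lipschitz and $\phi(d) = 111$ whenever $|d| = 1$.
In \ref{F2} and \ref{F4}, each $d_c$ occurs in one coordinate only.

In \ref{F3}, only the exceptional values need attention.
The value at $000$ is at distance $1$ from $(0;111)$.
If $x$ meets $V_1$ and $V_2$, then the value $(0;001)$ at $001$ is at distance $1$ from the values $(0;\half,\half,1)$, $(0;101)$ and $(0;011)$ at the three neighbouring points.

In \ref{F5}, the bit $d_3$ occurs in one coordinate only.
Raising $d_1 + d_2$ from $0$ to $1$ changes two coordinates by $\half$, and raising it from $1$ to $2$ changes one coordinate by $1$.

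In \ref{F6}, turning a zero of $d$ into a one adds a single one to $z$ if $|d| \geq j$, and removes a single one from $t$ otherwise.
\end{proof}

\begin{lemma}
\label{lem:add-vertex}
Adding one vertex to $x$ moves $f(x,d)$ by at most $1$.
\end{lemma}
\begin{proof}
We go through the possible sizes of $x$, using the numberings of Definition~\ref{def:f}.

\emph{From $0$ to $1$.}
If $d_1 = 1$, then \ref{F0} and \ref{F1} differ only in the coordinate $y_v$.
For $d = 011$, $010$, $001$ and $000$, they differ only in $z_1$, $z_3$, $z_2$ and $s$, respectively.

\emph{From $1$ to $2$.}
For \ref{F2}, by symmetry it suffices to compare with $f(\{u\},d) = (d_1u;1,\psi(d_2,d_3))$.
The two values differ only in $y_v$ if $d_2 = 1$, only in $z_2$ if $(d_2,d_3) = 01$, and only in $z_3$ if $(d_2,d_3) = 00$.

In \ref{F3}, the non-exceptional values equal $f(\varnothing,d)$, so the previous step applies to them.
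The value at $000$ is at distance $1$ from $f(\{v\},000) = (0;111)$.
The exceptional value $(0;001)$ is at distance $1$ from $f(\{v\},001)$, which is $(0;101)$ for $v \in V_1$ and $(0;011)$ for $v \in V_2$.

\emph{From $2$ to $3$, for a triple as in \ref{F4}.}
The pair $\{v,u\}$ has the value $(d_1v + d_2u;1,1,d_3)$.
This differs from \ref{F4} only in $y_u$ if $d_2 = 1$, and only in $z_2$ if $d_2 = 0$.
The pair $\{v,w\}$ is symmetric.

The pair $\{u,w\}$ is non-adjacent and meets $V_2$ and $V_3$.
If $d_1 = 1$, then its value is $(0;d)$, whereas \ref{F4} gives $(v;d)$.
For $d = 011$, $010$, $001$, $000$, both values have $y = 0$.
The pair has $z = 011$, $111$, $111$, $(1,\half,\half)$, and the triple has $z = 111$, $110$, $101$, $100$, respectively.
All these distances are $1$.

\emph{From $2$ to $3$, for a triple as in \ref{F5}.}
An adjacent pair in the triple has type $3$ and contains $v$.
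So its value is $(y;1,1,d_3)$, where $y$ is a sum of $d_1 + d_2$ distinct vertices that includes $v$ if $d_1 = d_2 = 1$.
For each of the three values of $d_1 + d_2$, this is at distance $1$ from \ref{F5}.

A non-adjacent pair has the value $(0;z)$, where $z = d$ if $|d| \geq 2$, where $z \in \{d,111\}$ if $|d| = 1$, and where $z$ is a permutation of $(1,\half,\half)$ if $d = 000$.
The value in \ref{F5} is at distance $1$ from $(0;d)$ for every $d$.
If $|d| = 1$, it equals $(0;110)$ or $(0;\half,\half,1)$, so it is also at distance $1$ from $(0;111)$.
If $d = 000$, it equals $(0;\half,\half,0)$, which is at distance $1$ from $(0;z)$ for each permutation $z$ of $(1,\half,\half)$.

\emph{From $3$ to $4$.}
Every set of size $4$ has the value $(0;d)$.
The values in \ref{F4} and \ref{F5} are at distance $1$ from it.

\emph{Larger sets.}
In \ref{F6}, increasing $j$ by one changes a single coordinate.
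\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
By Lemmas~\ref{lem:flip-d} and~\ref{lem:add-vertex}, the map $f$ is a half-integral contraction map for \eqref{eqn:main}.
Validity follows from Lemma~\ref{lem:sound}.
\end{proof}

\section{An obstruction to contraction maps}
\label{sec:no-contraction}

We now show that the fractional values in Definition~\ref{def:f} are needed when the colour classes are well connected to one another.

\begin{proposition}
\label{prop:obstruction}
Suppose that the three colour classes of $G$ are non-empty, and that any two of them induce a connected subgraph.
Then \eqref{eqn:main} has no contraction map.
\end{proposition}
\begin{proof}
By assumption, every vertex has neighbours in both of the other classes, so it is incident with edges of two different types.
Suppose that $f$ is a contraction map.
For $x \subseteq V$, let $\Delta(x)$ be the set of coordinates in which $f(x,000)$ differs from $\eta_p = f(\varnothing,000)$.

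By \eqref{eqn:boundary}, the vectors $\eta_p$ and $\eta_q = f(V,000)$ differ in exactly the $n$ coordinates $z_1,z_2,z_3,s,t_1,\ldots,t_{n-4}$.
Every maximal chain of subsets of $V$ has $n$ steps, so it is mapped to a shortest path from $\eta_p$ to $\eta_q$.
Hence $|\Delta(x)| = |x|$, we have $\Delta(x) \subseteq \Delta(x')$ whenever $x \subseteq x'$, and $f(x,000)$ always has $y = 0$.

Let $uv$ be an edge of type $c$.
The point $(\{u,v\},000)$ is at distance $2$ from $\xi_{uv}$.
Its image already differs from $\eta_{uv} = (u+v;111 - e_c)$ in the coordinates $y_u$ and $y_v$, so it agrees with $\eta_{uv}$ everywhere else.
This means that
\[ \Delta(\{u,v\}) = \{s,z_c\}. \]
Since every vertex $v$ lies on edges of two types, it follows that $\Delta(\{v\}) = \{s\}$.

Consequently, for \emph{every} pair of distinct vertices we can write $\Delta(\{u,v\}) = \{s,\kappa(uv)\}$.
This defines an edge colouring $\kappa$ of the complete graph on $V$, in which the edges of $G$ of type $c$ have colour $z_c$.
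For a triple $x$, the set $\Delta(x)$ has three elements, and it contains $s$ and the colours of the three pairs in $x$.
So $\kappa$ is a Gallai colouring.

Take a partition as in Theorem~\ref{thm:Gallai}.
One of the colours $z_1,z_2,z_3$, say $z_3$, does not occur between different parts.
The edges of type $3$ connect $V_1 \cup V_2$, so this set lies in a single part.
Every vertex of $V_3$ is joined to this part by an edge of colour $z_1$ and by an edge of colour $z_2$, so it lies in the same part.
Thus there is only one part, which is a contradiction.
\end{proof}

All coefficients on the left of \eqref{eqn:main} are $1$, and we have expanded the term $(n-4)S(\{q\})$ into unit terms.
Therefore Proposition~\ref{prop:obstruction} also excludes the more restrictive maps of \cite{BNOSSW}, in which coefficients are kept as weights in the Hamming distance.

\section{The inequality of $C_5 \times K_3$ defines a facet}
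\label{sec:facet}

From now on, $G$ is as in Theorem~\ref{thm:counterexample}.
Its vertices are the symbols $i_c$ with $i \in \Z/5\Z$ and $c \in \{1,2,3\}$.
Two vertices $i_c$ and $j_{c'}$ are adjacent if and only if $j = i \pm 1$ and $c \neq c'$.
The colour class $V_c$ consists of the five vertices $i_c$, and we call $F_i := \{i_1,i_2,i_3\}$ a \emph{fibre}.
The graph is triangle-free, because $C_5$ is.
Apart from parallel edges, any two colour classes induce a $10$-cycle and any two consecutive fibres induce a $6$-cycle.

For $W \subseteq V$, let $E_W := \bigcup_{v \in W} E_v$.
For $X \subseteq E$, let $V(X)$ be the set of endpoints of the edges in $X$.
We call $X$ \emph{induced} if it contains every edge with both endpoints in $V(X)$.

\begin{lemma}
\label{lem:induced}
If $X$ and $E \setminus X$ are both non-empty and induced, then one of them equals $E_W$ for a non-empty subset $W$ of a fibre.
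\end{lemma}
\begin{proof}
The set $M := V(X) \cap V(E \setminus X)$ is independent, since an edge inside $M$ would belong to both $X$ and $E \setminus X$.
So every edge meets a component of $G - M$, and the edges meeting a given component lie all in $X$ or all in $E \setminus X$.
It therefore suffices to find a component that contains all vertices of $G - M$ outside a single fibre.

Call a fibre \emph{heavy} if it contains at least two vertices of $M$.
The two neighbours of a heavy fibre are disjoint from $M$.
If every fibre meets $M$, then none is heavy, and independence forces $M$ to be a colour class.
In that case $G - M$ is connected.

Otherwise, there are two consecutive fibres of which one is disjoint from $M$ and the other is not heavy.
(If $F_0$ is heavy, take $F_1,F_2$ when $F_2$ is not heavy, and $F_3,F_4$ when it is.)
Their $6$-cycle loses at most one vertex, so what remains of it lies in one component of $G - M$.
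Every vertex has a neighbour outside $M$ in each adjacent fibre that is not heavy.
Hence a vertex of $G - M$ lies in this component unless its fibre is cut off from the two chosen fibres by a heavy fibre in both directions.
Since there are only five fibres, this happens for at most one of them.
\end{proof}

Let $Q$ be the functional of \eqref{eqn:main}.
We first record two computations.

\begin{lemma}
\label{lem:balance}
Consider a functional of the form
\begin{align*}
P = {}& \sum_{v \in V} \lambda_v \bigl(S(E_v \cup \{q\}) - S(E_v)\bigr) + \sum_{c=1}^3 \mu_c \bigl(S(D_c) - S(D_c \cup \{p\})\bigr) \\
&+ o_p S(\{p\}) + o_q S(\{q\}) + o_{pq} S(\{p,q\}).
\end{align*}
Then $P\sep{A}{\{A'\}} = 0$ for distinct $A,A' \in E$.
Furthermore, for every edge $A = ab$ of type $c$, one has
\begin{align*}
P\sep{A}{\{p\}} &= \mu_1 + \mu_2 + \mu_3 - 2\mu_c + o_p + o_{pq},\\
P\sep{A}{\{q\}} &= \textstyle\sum_v \lambda_v - 2\lambda_a - 2\lambda_b + o_q + o_{pq},\\
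P\sep{p}{\{q\}} &= \textstyle\sum_v \lambda_v - \mu_1 - \mu_2 - \mu_3 + o_p + o_q.
\end{align*}
In particular, $Q$ is superbalanced.
\end{lemma}
\begin{proof}
The two splits in the bracket of $v$ differ only in the position of $q$, and those in the bracket of $c$ only in the position of $p$.
So a bracket contributes only to pairs that contain this terminal, and the formulas can be read off.
For $Q$, the three expressions are $3 - 2 - 1$, $n - 4 - (n-4)$ and $n - 3 - 1 - (n-4)$.
\end{proof}

\begin{lemma}
\label{lem:tests}
Let $A \in E$, and let $X \subseteq E \setminus \{A\}$ be non-empty.
Define the following numbers:
\begin{itemize}
\item $\alpha$ is the number of endpoints of $A$ outside $V(X)$;
\item $\beta$ is the number of vertices that lie on every edge of $X$ but not on $A$;
\item $\delta = 1$ if no edge of $X$ has the type of $A$, and $\delta = 0$ otherwise;
\item $\varepsilon = 1$ if all edges of $X$ have one type, which is not that of $A$, and $\varepsilon = 0$ otherwise.
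\end{itemize}
Then
\begin{align*}
Q\sep{A}{X} &= 0, & Q\sep{A}{X \cup \{p\}} &= \varepsilon - \delta,\\
Q\sep{A}{X \cup \{q\}} &= \beta - \alpha, & Q\sep{A}{X \cup \{p,q\}} &= \varepsilon - \alpha.
\end{align*}
\end{lemma}
\begin{proof}
We represent each split by its side that avoids $A$.
The sides $\{p\}$ and $\{q\}$ do not contain $X$.
The other terms of $Q$ come in the following pairs.
\[
\begin{array}{l|l|l|l}
 & \text{coefficient } {+1} & \text{coefficient } {-1} & \text{these contain $X$ if and only if} \\ \hline
v \text{ not on } A & E_v \cup \{q\} & E_v & \text{$v$ lies on every edge of $X$} \\
v \text{ on } A & (E \setminus E_v) \cup \{p\} & (E \setminus E_v) \cup \{p,q\} & v \notin V(X) \\
c \text{ the type of } A & D_c & D_c \cup \{p\} & \text{no edge of $X$ has type $c$} \\
c \text{ another type} & (E \setminus D_c) \cup \{p,q\} & (E \setminus D_c) \cup \{q\} & \text{all edges of $X$ have type $c$}
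\end{array}
\]
In the four rows, the number of pairs that contain $X$ is $\beta$, $\alpha$, $\delta$ and $\varepsilon$, respectively.
Adding the coefficients of the sides that also contain the required elements of $\{p,q\}$ gives the result.
\end{proof}

\begin{proposition}
\label{prop:facet}
The functional $Q$ defines a facet.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:valid}, $Q$ is valid.
Let $P$ be a linear functional that vanishes on $\{S \in H_N \mid Q(S) = 0\}$.
We show in three steps that $P$ is a multiple of $Q$.
By Lemma~\ref{lem:star}, every zero found in Lemma~\ref{lem:tests} is also a zero for $P$.

\medskip
\emph{Step 1: the terms that can occur in $P$.}
For $\varnothing \neq X \subsetneq E$ and $Z \subseteq \{p,q\}$, let $\gamma(X,Z)$ be the coefficient of $S(X \cup Z)$ in $P$, and put $\gamma^+(X,Z) := \sum_{Z' \supseteq Z} \gamma(X,Z')$.
For an edge $A \notin X$, we have
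\[ P\sep{A}{X \cup Z} = \sum_{X \subseteq X' \subseteq E \setminus \{A\}} \gamma^+(X',Z). \]
Suppose that $Q\sep{A}{X' \cup Z} = 0$ for all $X'$ with $X \subseteq X' \subseteq E \setminus \{A\}$.
Then the same holds for $P$, and downward induction on $X'$ gives $\gamma^+(X,Z) = 0$.
We apply this in three situations.
\begin{enumerate}[label=(\alph*)]
\item\label{itm:a} For every $X$, we have $\gamma^+(X,\varnothing) = 0$.

\item\label{itm:b} Suppose that $X$ is not a union of type classes.
Choose $A \notin X$ whose type occurs in $X$.
Then $\delta = \varepsilon = 0$ for every $X'$ as above, so $\gamma(X,\{p\}) + \gamma(X,\{p,q\}) = 0$.

\item\label{itm:c} Suppose that $X$ is not induced.
Choose $A \notin X$ with both endpoints in $V(X)$.
For every $X'$ as above, we have $\alpha = 0$.
We also have $\beta = 0$, because $G$ is triangle-free.
Finally $\varepsilon = 0$, because an edge with both endpoints on edges of type $c$ has type $c$ itself.
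Hence $\gamma(X,\{q\}) = \gamma(X,\{p,q\}) = 0$.
\end{enumerate}
If $X$ is neither induced nor a union of type classes, then \ref{itm:a}--\ref{itm:c} show that all four coefficients $\gamma(X,Z)$ vanish.
The same conclusion holds if $E \setminus X$ has this property, since it gives rise to the same four splits.
By Lemma~\ref{lem:induced}, up to complementation only the sets $X = D_c$ and $X = E_W$ remain, where $W$ is a non-empty subset of a fibre.
These sets are distinct, and no two of them are complementary.

The set $D_c$ is not induced, so \ref{itm:a} and \ref{itm:c} apply to it.
The set $E_W$ is non-empty and misses edges of every type, so \ref{itm:a} and \ref{itm:b} apply to it.
Therefore
\begin{align*}
P = {}& \sum_W \lambda_W \bigl(S(E_W \cup \{q\}) - S(E_W)\bigr) + \sum_W \nu_W \bigl(S(E_W \cup \{p,q\}) - S(E_W \cup \{p\})\bigr) \\
&+ \sum_{c=1}^3 \mu_c \bigl(S(D_c) - S(D_c \cup \{p\})\bigr) + o_p S(\{p\}) + o_q S(\{q\}) + o_{pq} S(\{p,q\})
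\end{align*}
for some real coefficients, where $W$ runs over the non-empty subsets of fibres.

\medskip
\emph{Step 2: the coefficients $\lambda_W$ and $\nu_W$.}
Let $A$ be an edge between $0_1$ and $1_2$, and let $X$ be a set of edges of type $1$ with $1_2 \in V(X)$.
Then $\varepsilon = \alpha = 1$, so $P\sep{A}{X \cup \{p,q\}} = 0$.
The sides in $P$ that avoid $A$ and contain $X \cup \{p,q\}$ are of three kinds: sets $E_W \cup \{p,q\}$, complements of sets $E_W$, and the complement of $D_1$.
This gives
\begin{equation}
\label{eqn:relation}
\sum_{W \colon X \subseteq E_W,\ A \notin E_W} \nu_W \ - \sum_{W \colon 0_1 \in W,\ W \cap V(X) = \varnothing} \lambda_W \ + \ \mu_1 = 0.
\end{equation}
Rotating $\Z/5\Z$ and permuting the colours gives analogous relations.
So each conclusion below holds in all its rotated and permuted forms.

First, let $X$ consist of the edges $1_2 2_3$ and $3_2 4_3$, together with any subset of $\{0_2 1_3,\ 0_3 1_2\}$.
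No fibre meets both of the first two edges, so the first sum in \eqref{eqn:relation} is empty.
Moreover, $V(X) \cap F_0$ can be any subset of $\{0_2,0_3\}$.
Hence the sum of $\lambda_W$ over $0_1 \in W \subseteq F$ equals $\mu_1$ for each of the four sets $F$ with $0_1 \in F \subseteq F_0$.
It follows that
\[ \lambda_{\{v\}} = \mu_c \quad\text{for } v \in V_c, \qquad\qquad \lambda_W = 0 \quad\text{for } |W| \geq 2. \]

Since $0_1 \notin V(X)$, the last two terms of \eqref{eqn:relation} now cancel for every admissible $X$.
So the first sum always vanishes.
We make three further choices of $X$.
\begin{itemize}
\item For $X = \{0_3 1_2,\ 0_2 4_3\}$, the first sum is $\nu_{\{0_2,0_3\}}$. So $\nu_W = 0$ if $|W| = 2$.
\item For $X = \{0_3 1_2,\ 0_3 4_2\}$, it is $\nu_{\{0_3\}} + \nu_{\{0_2,0_3\}}$. So $\nu_W = 0$ if $|W| = 1$.
\item For $X = \{1_2 2_3,\ 2_3 3_2\}$, it is the sum of $\nu_W$ over $2_3 \in W \subseteq F_2$. So $\nu_W = 0$ if $|W| = 3$.
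\end{itemize}

\medskip
\emph{Step 3: the remaining coefficients.}
By Step~2, the functional $P$ has the form of Lemma~\ref{lem:balance}, with $\lambda_v = \mu_c$ for $v \in V_c$.
It is superbalanced by Lemma~\ref{lem:star}.
Comparing the equations $P\sep{A}{\{p\}} = 0$ for the three types of $A$, we find that $\mu_1 = \mu_2 = \mu_3 =: \mu$.
The equations of Lemma~\ref{lem:balance} then read
\[ o_p + o_{pq} = -\mu, \qquad o_q + o_{pq} = -(n-4)\mu, \qquad o_p + o_q = -(n-3)\mu. \]
Thus $o_{pq} = 0$, $o_p = -\mu$ and $o_q = -(n-4)\mu$, which means that $P = \mu Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
The inequality defines a facet by Proposition~\ref{prop:facet}.
Any two colour classes induce a connected subgraph, so it has no contraction map by Proposition~\ref{prop:obstruction}.
The graph $C_5 \times K_3$ has $30$ edges, which gives $32$ terminals and $N = 31$.
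Each additional parallel edge increases $N$ by one.
\end{proof}

\section{Open questions}
\label{sec:closing}

The facet of Theorem~\ref{thm:counterexample} has small coefficients: it has $18$ distinct terms on the left and $20$ on the right, and all coefficients are $1$ except that of $S(\{q\})$, which is $11$.
We do not know the answers to the following questions.

\begin{enumerate}[label=\arabic*.]
\item What is the least $N$ for which Conjecture~\ref{conj:facets} fails?
It is at least $6$ by \cite{BNOSSW,HC}, and at most $31$ by Theorem~\ref{thm:counterexample}.

\item Our facets have half-integral contraction maps.
Is there an integer $k$, independent of $N$, such that every facet-defining inequality with integer coefficients has a real contraction map with values in $\frac1k\Z$?

\item For which triangle-free $3$-coloured graphs does \eqref{eqn:main} define a facet?
\end{enumerate}

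\end{document}
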